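\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Preliminaries*}{Preliminaries}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\TT{\mathbb{T}}
\def\bP{\mathbf{P}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\rank{\operatorname{rank}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\newcommand{\pui}[1]{\{\!\{#1\}\!\}}

\title{Irrationality of Peskine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
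\begin{abstract}
We prove that the very general complex Peskine variety defined by a trivector in $n$ variables is not retract rational, and so not stably rational, whenever $n\equiv 2 \pmod 4$ and $n\geq 1434$. We prove the same for the Fano congruences of lines of index three in $\Gr(2,n)$ when $n\equiv 3\pmod 4$ and $n\geq 1431$. The proof uses a degenerate trivector whose hyperplane section of the Grassmannian of $3$-spaces is singular along a non-uniruled variety, with a Hessian of smallest possible Witt index. For Peskine sixfolds the same obstruction works over non-closed fields.
\end{abstract}

\maketitle

\section{Introduction}

A trivector defines several Fano varieties, which are not complete intersections and whose birational geometry is little understood. In ten variables they are tied to the hyperk\"ahler fourfolds of Debarre and Voisin (\cite{DV}, \cite{BFM}, \cite{BS}), and this led Benedetti and Faenzi \cite{BF} to raise the rationality problem for one of them, the Peskine variety. The results obtained so far concern special Peskine sixfolds (\cite{BF}, \cite{BFFM}, \cite{Oh}). As far as we know, the very general Peskine variety had not been shown to be irrational in any dimension in which it is irreducible. Here we show that it is stably irrational in infinitely many dimensions.

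Let $V$ be a vector space of dimension $n$ and let $\sigma\in\wedge^3V^\vee$. For $n$ even, the \emph{Peskine variety} of $\sigma$ is
\[
X_1^\sigma:=\{[v]\in\bP(V)\mid \rank\sigma(v,\cdot,\cdot)\leq n-4\}.
\]
For general $\sigma$ and $n\geq 8$ it is a Fano variety of dimension $n-4$ with canonical bundle $\mathcal O(-3)$. It is $\bP^2\times\bP^2$ for $n=8$, and it is the Peskine sixfold for $n=10$. For any $n$, the \emph{congruence of lines} of $\sigma$ is
\[
X_2^\sigma:=\{[U_2]\in\Gr(2,V)\mid\sigma(U_2,U_2,V)=0\}.
\]
For general $\sigma$ and $n\geq 8$ it is a smooth Fano variety of dimension $n-2$ and index three \cite{DFMR}. When $n$ is even, exactly one of its lines passes through a general point of $\bP(V)$, so it is rational.

Our main result is the following. Here ``very general'' includes every complex trivector whose coefficients are algebraically independent over $\QQ$.

\begin{theorem*}[Theorem \ref{thm_main}]
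Let $\sigma\in\wedge^3(\CC^n)^\vee$ be very general.
\begin{enumerate}
\item If $n\equiv2\pmod4$ and $n\geq1434$, then $X_1^\sigma$ is not retract rational.
\item If $n\equiv3\pmod4$ and $n\geq1431$, then $X_2^\sigma$ is not retract rational.
\end{enumerate}
In particular these varieties are not stably rational.
\end{theorem*}

The sixfold belongs to the congruence class in (1), but we do not settle its case over $\CC$. What we obtain for it is that no rationality construction can work over the ground field, even in the presence of a rational point.

\begin{theorem*}[Theorem \ref{thm_sixfold}]
There are smooth Peskine sixfolds over $\RR$, and over $\CC(c_1,c_2,c_3)((t))$, which have a rational point and are not retract rational.
\end{theorem*}

Both proofs start from a subspace $U_3$ with $\sigma(U_3,U_3,V)=0$. For $n=10$ this is the condition defining the divisor $\mathcal D^{3,3,10}$, whose general member is rational by \cite{BF}. The Peskine variety is then singular along $\bP(U_3)$, with a quadratic form as transverse singularity. If this form is anisotropic, no rational curve defined over the ground field can leave $\bP(U_3)$. To exploit this over $\CC$ we let $U_3$ move in a non-uniruled variety $\Sigma$ and work over the function field of $\Sigma$. The main task is to build a trivector for which the form is anisotropic in \emph{all} directions transverse to $\Sigma$.

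This argument belongs to the specialization method of Voisin \cite{Voi} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}. Very singular degenerations governed by quadratic forms with monomial coefficients were introduced by Schreieder \cite{Sch}, and have recently been used for hypersurfaces of low degree in \cite{Ott}, \cite{Hot} and \cite{BBPZ}. The last paper realizes such a form in the normal directions to a Segre variety, and this suggested our construction. Degenerations involving anisotropic forms over non-closed fields were used for cubics in \cite{CT}. We use $R$-equivalence and the non-uniruledness of $\Sigma$ in place of unramified cohomology, so we need no information on the degenerate variety away from the generic point of $\Sigma$.

After two short reviews, we prove an irrationality criterion in Section \ref{sec_criterion}. We treat sixfolds in Section \ref{sec_sixfold} and prove the main theorem in Section \ref{sec_large}. Section \ref{sec_open} discusses the remaining cases.

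\begin{Preliminaries*}
All fields have characteristic zero. We write $K\pui t:=\bigcup_dK((t^{1/d}))$; this field is algebraically closed if $K$ is. We write $\langle c_1,\dots,c_r\rangle$ for the quadratic form $\sum c_iX_i^2$ and $\HH$ for the hyperbolic plane. A variety is \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space. Stably rational varieties are retract rational. Retract rationality is unaffected by extensions of algebraically closed fields.
\end{Preliminaries*}

\subsection{Review: $R$-equivalence}

Two $K$-points of a projective scheme are \emph{$R$-equivalent} if they are joined by a chain of $K$-points in which any two consecutive ones lie in the image of $\bP^1(K)$ under a $K$-morphism. We use two known facts.

\smallskip\noindent
(R1) If a smooth projective variety over $k$ is retract rational, then for every extension $K/k$ all its $K$-points are $R$-equivalent \cite[Theorem 8.5.1 and Proposition 8.6.2]{KS}. By resolution of singularities, the same holds for the smooth $K$-points of a singular projective variety which is retract rational.

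\smallskip\noindent
(R2) On a projective scheme over $K[[t]]$, $R$-equivalent $K((t))$-points specialize to $R$-equivalent $K$-points (Madore; see also \cite{Kol}). Indeed, a rational map from $\bP^1_{K[[t]]}$ is resolved by blowing up closed points, and after each blow up all $K$-points of the closed fiber are still $R$-equivalent.

\subsection{Review of Peskine varieties and congruences}

Let $n\geq8$. We write $X^\sigma$ for $X_1^\sigma$ if $n$ is even and for $X_2^\sigma$ if $n$ is odd. The general $X^\sigma$ is geometrically integral. For $X_2^\sigma$ see \cite{DFMR}. For $X_1^\sigma$, trivectors generate the bundle $\wedge^2\mathcal Q^\vee(1)$ on $\bP(V)$, so $X_1^\sigma$ is reduced of pure codimension $3$ and its singular locus is empty or has codimension $10$ in $\bP(V)$. Two components would meet in codimension at most $6$.

The scheme $X_2^\sigma$ is locally defined by $n-2$ equations. We call a point \emph{regular} if their differentials are independent there. Next let $[v]\in X_1^\sigma$ be such that $N:=\ker\sigma(v,\cdot,\cdot)$ has dimension exactly $4$. Near $[v]$ the scheme $X_1^\sigma$ is defined by three equations, with differential $v'\mapsto\sigma(v',\cdot,\cdot)\in\wedge^2(N/v)^\vee$. We call such a point \emph{regular} if this map is surjective. Since all elements of $\wedge^2(N/v)$ are decomposable, this means that
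\begin{equation}\label{eq_regular}
\sigma(w,w',\cdot)\neq0\quad\text{for all $w,w'\in N$ independent modulo $v$.}
\end{equation}
In both cases the universal family over $\wedge^3V^\vee$ is smooth at regular points.

\begin{lemma}\label{lem_special}
Suppose that $X^\sigma$ is retract rational for some $\sigma\in\wedge^3(\CC^n)^\vee$ with algebraically independent coefficients. Let $k$ be algebraically closed, let $\sigma_t$ be a trivector in $n$ variables over $k[t]$, and let $K/k$ be an extension. Then the specialization of any regular $K((t))$-point of $X^{\sigma_t}$ is $R$-equivalent in $X^{\sigma_0}(K)$ to a $k$-point.
\end{lemma}

\begin{proof}
Let $\tau$ be a trivector in $n$ variables over an algebraically closed field $k'$, and let $K'/k'$ be an extension. We claim that any two regular $K'$-points of $X^\tau$ are $R$-equivalent. Lift $\tau$ to a trivector $\tau(u)$ over $k'[[u]]$ whose coefficients are algebraically independent over $\QQ$. By hypothesis $X^{\tau(u)}$ is retract rational over $k'\pui u$, hence over some $k'((u^{1/d}))$. By Hensel's lemma the two points lift to smooth points over $K'((u^{1/d}))$. The claim follows from (R1) and (R2).

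Apply this to $\tau=\sigma_t$, $k'=k\pui t$ and $K'=K\pui t$. The regular locus of $X^{\sigma_t}$ is open and non-empty, so it has a $k'$-point. This point is $R$-equivalent to the given one over some $K((t^{1/d}))$, and we conclude by (R2).
\end{proof}

\section{Irrationality from an anisotropic singular locus}
\label{sec_criterion}

\subsection{The Hessian}

Let $V$ have dimension $n$ over a field $k$ and let $\sigma\in\wedge^3V^\vee$. We call a $3$-dimensional subspace $U_3$ \emph{singular} if $\sigma(U_3,U_3,V)=0$. These subspaces are the singular points of the hyperplane section of $\Gr(3,V)$ defined by $\sigma$.

Let $\Sigma\subset\Gr(3,V)$ be a smooth, geometrically integral, locally closed subvariety consisting of singular subspaces. Let $K$ be an extension of $k(\Sigma)$, and let $U_3\subset V_K$ be the subspace given by the generic point of $\Sigma$. Put $B:=V_K/U_3$ and $b:=\dim B=n-3$. For $a\in U_3$ the two-form $\sigma(a,\cdot,\cdot)$ descends to $B$. Given a basis $a_1,a_2,a_3$ of $U_3$, the \emph{Hessian} of $\sigma$ is the quadratic form
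\[
H(\ph):=\sigma(a_1,\ph a_2,\ph a_3)+\sigma(\ph a_1,a_2,\ph a_3)+\sigma(\ph a_1,\ph a_2,a_3)
\]
on $\Hom(U_3,B)$. It is the quadratic part of a local equation of the hyperplane section, so its radical contains the tangent space $T\subset\Hom(U_3,B)$ of $\Sigma$. A change of basis multiplies $H$ by its determinant.

\begin{definition}\label{def_aniso}
The pair $(\sigma,\Sigma)$ is \emph{anisotropic over $K$} if
\begin{enumerate}
\item[(i)] every non-zero element of $T$ is an injective map $U_3\to B$;
\item[(ii)] the form induced by $H$ on $\Hom(U_3,B)/T$ is isometric to $b\HH\perp q$ with $q$ anisotropic.
\end{enumerate}
We call $q$ the \emph{reduced form}.
\end{definition}

In the rest of this section $(\sigma,\Sigma)$ is anisotropic over $K$. The next lemma holds for every basis of $U_3$.

\begin{lemma}\label{lem_reduced}
Consider the pairs $(\ph_1,\ph_2)\in B^2$ satisfying
\begin{equation}\label{eq_linear}
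\sigma(a_1,\ph_2,\cdot)+\sigma(\ph_1,a_2,\cdot)=0.
\end{equation}
On these pairs $\sigma(\ph_1,\ph_2,a_3)$ takes exactly the values of $q$. It vanishes only if $(\ph_1,\ph_2)=(\ph a_1,\ph a_2)$ for some $\ph\in T$. Moreover $\ker\sigma(a,\cdot,\cdot)=U_3$ for every non-zero $a\in U_3$. In particular $n$ is odd.
\end{lemma}

\begin{proof}
The subspace $I:=\{\ph\mid\ph a_1=\ph a_2=0\}$ is totally isotropic of dimension $b$, and $I\cap T=0$ by (i). By (ii) and Witt cancellation, $H$ induces the form $q$ on $I^\perp/(I+T)$. Now $\ph\in I^\perp$ if and only if $(\ph a_1,\ph a_2)$ satisfies \eqref{eq_linear}, and then $H(\ph)=\sigma(\ph a_1,\ph a_2,a_3)$. This proves the first two assertions.

For the third we may assume $a=a_1$. If $\sigma(a_1,\ph_2,\cdot)=0$, then $(0,\ph_2)$ comes from some $\ph\in T$. This $\ph$ kills $a_1$, so $\ph=0$ and $\ph_2=0$.
\end{proof}

To reach Peskine varieties we add three variables. We call $\eps=(\eps_1,\eps_2,\eps_3)\colon V\to k^3$ \emph{admissible} if $\delta:=\det(\eps a_1,\eps a_2,\eps a_3)$ is non-zero and is not a value of $q$. This does not depend on the basis. Let $V^+:=V\oplus k^3$, let $f=(f_1,f_2,f_3)$ be the projection to $k^3$, and put
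\[
\sigma^+:=\sigma+\eps_1\wedge f_2\wedge f_3+f_1\wedge\eps_2\wedge f_3+f_1\wedge f_2\wedge\eps_3\in\wedge^3(V^+)^\vee.
\]
The members of $\Sigma$ are still singular for $\sigma^+$. For non-zero $a\in U_3$, Lemma \ref{lem_reduced} gives
\begin{equation}\label{eq_kernel}
\ker\sigma^+(a,\cdot,\cdot)=U_3\oplus K\cdot(0,\eps a).
\end{equation}

\subsection{Rational curves through the singular locus}

\begin{proposition}\label{prop_arcs}
Let $u$ be a formal variable.
\begin{enumerate}
\item If $U_2(u)$ is a $K[[u]]$-point of $X_2^\sigma$ with $U_2(0)\subset U_3$, then $U_2(u)\subset U_3(u)$ for some $U_3(u)\in\Sigma(K[[u]])$ with $U_3(0)=U_3$.
\item Let $\eps$ be admissible. If $[v(u)]$ is a $K[[u]]$-point of $X_1^{\sigma^+}$ with $v(0)\in U_3$, then $v(u)\in U_3(u)$ for some $U_3(u)\in\Sigma(K[[u]])$ with $U_3(0)=U_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $U_3(u)$ by successive approximation. Suppose that the inclusion holds modulo $u^m$, where $m\geq1$. Since $\Sigma$ is smooth, we may change $U_3(u)$ at order $u^m$ by any element of $T$. So it suffices to show that the error at order $u^m$ is the restriction of an element of $T$.

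(1) Choose a basis $a_1,a_2,a_3$ of $U_3(u)$ such that $U_2(u)$ is spanned by $a_1+u^m\ph_1$ and $a_2+u^m\ph_2$. As $U_3(u)$ is singular, the equations of $X_2^\sigma$ read
\begin{equation}\label{eq_expand}
\sigma(a_1,\ph_2,\cdot)+\sigma(\ph_1,a_2,\cdot)+u^m\sigma(\ph_1,\ph_2,\cdot)=0.
\end{equation}
Evaluating on $a_3$ gives $\sigma(\ph_1,\ph_2,a_3)=0$. Setting $u=0$ gives \eqref{eq_linear}, and Lemma \ref{lem_reduced} provides the required element of $T$.

(2) Choose a basis of $U_3(u)$ such that $v=a_1+u^m\ph_1$, and put $\kappa:=(0,\eps a_1)$. The two-forms $\sigma^+(v,\cdot,\cdot)$ and $\sigma^+(a_1,\cdot,\cdot)$ have corank at least $4$ over $K((u))$, and corank exactly $4$ at $u=0$ by \eqref{eq_kernel}. So they have constant rank. As they agree modulo $u^m$, so do their kernels. Hence the kernel of $\sigma^+(v,\cdot,\cdot)$ contains vectors $a_2+u^m\ph_2$ and $\kappa+u^m\psi$. We expand the resulting equations and then set $u=0$, writing $p_i:=f(\ph_i)$.

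For $a\in U_3(u)$, the equation $\sigma^+(v,\kappa+u^m\psi,a)=0$ gives $\det(p_1,\eps a_1,\eps a)=0$. Thus $p_1=\xi\,\eps a_1$ for some $\xi\in K$.

Next, \eqref{eq_expand} holds for $\sigma^+$. Its restriction to $V$ says that the components $\ph_1',\ph_2'$ of $\ph_1,\ph_2$ in $B$ satisfy \eqref{eq_linear}. Its restriction to $k^3$ says that $\eps a_1\wedge p_2+p_1\wedge\eps a_2=0$, so $p_2\equiv-\xi\,\eps a_2$ modulo $\eps a_1$. Its value on $a_3$ gives
\[
0=\sigma(\ph_1',\ph_2',a_3)+\det(p_1,p_2,\eps a_3)=\sigma(\ph_1',\ph_2',a_3)-\delta\xi^2.
\]
Since $\delta$ is not a value of $q$, Lemma \ref{lem_reduced} forces $\xi=0$. Therefore $p_1=0$ and, by the same lemma, $\ph_1'=\ph a_1$ for some $\ph\in T$.
\end{proof}

\begin{corollary}\label{cor_trap}
Suppose that $\Sigma$ is not uniruled; it may be a point. Then $\Gr(2,U_3)(K)$ is a full $R$-equivalence class of $X_2^\sigma(K)$. If $\eps$ is admissible, $\bP(U_3)(K)$ is a full $R$-equivalence class of $X_1^{\sigma^+}(K)$.
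\end{corollary}

\begin{proof}
We must show that a morphism from $\bP^1_K$ which sends $0$ into one of these planes has its image in that plane. Apply Proposition \ref{prop_arcs} to its germ at $0$. In both cases $U_3(u)$ contains a vector $v(u)\in V_{K(u)}$, regular and non-zero at $u=0$. By Lemma \ref{lem_reduced} and semicontinuity, $U_3(u)$ is the kernel of $\sigma(v(u),\cdot,\cdot)$ on $V$. So $U_3(u)$ is defined over $K(u)$, and gives a rational curve on $\Sigma$ through the generic point. This curve is constant because $\Sigma$ is not uniruled.
\end{proof}

\subsection{The criterion}

It remains to lift points of these planes to nearby varieties.

\begin{lemma}\label{lem_lift}
Let $\eps$ be admissible and let $\sigma^+_t:=\sigma^++t^2\eps_1\wedge\eps_2\wedge\eps_3$. For non-zero $a\in U_3$, the point $[(a,t\,\eps a)]$ is a regular $K(t)$-point of $X_1^{\sigma_t^+}$.
\end{lemma}

\begin{proof}
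We have
\[
\sigma_t^+=\sigma+\frac{\pi_+-\pi_-}{2t},\qquad \pi_\pm:=(f_1\pm t\eps_1)\wedge(f_2\pm t\eps_2)\wedge(f_3\pm t\eps_3).
\]
For $w\in U_3$ put $w^\pm:=(w,\pm t\,\eps w)$, and let $U_3^-$ be the span of the $w^-$. The contraction of $\pi_-$ with $w^+$ and that of $\pi_+$ with $w^-$ both vanish. So the kernel of $\sigma_t^+(a^+,\cdot,\cdot)$ contains $a^+$ and $U_3^-$. By \eqref{eq_kernel} and semicontinuity it is spanned by them. For independent $w,w'\in U_3^-$ we have $\sigma_t^+(w,w',\cdot)=-\pi_-(w,w',\cdot)/2t$. This is non-zero because $f-t\eps$ is injective on $U_3^-$. Thus \eqref{eq_regular} holds.
\end{proof}

\begin{theorem}\label{thm_criterion}
Let $k$ be algebraically closed and $n\geq9$. Let $(\sigma,\Sigma)$ be anisotropic over $K$, with $\Sigma$ of positive dimension and not uniruled.
\begin{enumerate}
\item If an admissible $\eps$ exists, then the very general complex Peskine variety in $n+3$ variables is not retract rational.
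\item If $\tau(a_1,a_2,a_3)$ is a non-zero value of $q$ for some $\tau\in\wedge^3V^\vee$, then the very general complex congruence in $n$ variables is not retract rational.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $U_3$ contains no non-zero vector defined over $k$. Indeed, such a vector would lie in every member of $\Sigma$ and would be killed by $T\neq0$. So neither class in Corollary \ref{cor_trap} contains a $k$-point. Assertion (1) now follows from Lemmas \ref{lem_special} and \ref{lem_lift}.

For (2), by Lemma \ref{lem_special}, we need a regular $K((t))$-point of the congruence of $\sigma_t:=\sigma-t^2\tau$ which specializes into $\Gr(2,U_3)$. Identify $B$ with a complement of $U_3$, and look for a plane spanned by $v_i=a_i+t\ph_i$ with $\ph_i\in B[[t]]$, $i=1,2$. The $n-2$ equations are
\[
t^{-1}\sigma_t(v_1,v_2,\cdot)|_B=0,\qquad t^{-2}\sigma_t(v_1,v_2,a_3)=0.
\]
At $t=0$ they become \eqref{eq_linear} and $\sigma(\ph_1,\ph_2,a_3)=\tau(a_1,a_2,a_3)$. By Lemma \ref{lem_reduced} this system has a solution, and the $b$ linear equations are independent. Scaling the solution preserves the linear equations and changes the last one to first order. So the Jacobian has rank $n-2$, and Hensel's lemma gives the point.
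\end{proof}

\section{Irrationality of Peskine sixfolds near $\mathcal D^{3,3,10}$}
\label{sec_sixfold}

\subsection{Digression: the Hessian of a block}

All our trivectors are sums of pieces of one shape. Fix $U_3$ with its basis $a_1,a_2,a_3$, and take indices modulo $3$. A linear form $x$ has \emph{color} $j$ if it vanishes on $a_l$ for $l\neq j$. Its \emph{value} is then $\bar x:=x(a_j)$.

Let $g_1,g_2,g_3$ be linear forms and $\omega_1,\omega_2,\omega_3$ two-forms, all restricting to zero on $U_3$. Let $y_j$ be a form of color $j$ with $\bar y_j\neq0$. The associated \emph{block} is
\[
\beta:=\sum_j\big(g_j\wedge\omega_j+y_j\wedge g_{j+1}\wedge g_{j+2}\big).
\]
The subspace $U_3$ is singular for $\beta$. Define linear functions of $\ph$ by
\[
G_{jl}:=g_j(\ph a_l),\qquad P_{jl}:=\omega_j(\ph a_{l+1},a_{l+2})+\omega_j(a_{l+1},\ph a_{l+2}).
\]

\begin{lemma}\label{lem_block}
After translating the $G_{jl}$ by linear combinations of the $P_{jl}$, the Hessian of $\beta$ is the sum of a form in the nine variables $G_{jl}$ isometric to $4\HH\perp\langle-\bar y_1\bar y_2\bar y_3\rangle$, and of
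\[
E:=\sum_l\frac{P_{l+1,l+2}P_{l+2,l+1}}{\bar y_l}+\frac{\sum_l(p_l^2-2p_lp_{l+1})}{4\bar y_1\bar y_2\bar y_3},\qquad\text{where } p_l:=\bar y_lP_{ll}.
\]
\end{lemma}

\begin{proof}
The Hessian is
\[
\sum_l\bar y_l\big(G_{l+1,l+1}G_{l+2,l+2}-G_{l+1,l+2}G_{l+2,l+1}\big)+\sum_{j,l}G_{jl}P_{jl}.
\]
Each pair $G_{l+1,l+2},G_{l+2,l+1}$ gives a hyperbolic plane, and completing the product leaves $P_{l+1,l+2}P_{l+2,l+1}/\bar y_l$. Put $G_{ll}=\bar y_l\gamma_l$ and $Y=\bar y_1\bar y_2\bar y_3$. The remaining terms are $Y\sum\gamma_l\gamma_{l+1}+\sum p_l\gamma_l$. The first sum is isometric to $\HH\perp\langle-Y\rangle$. The critical point is $\gamma_l=(p_l-p_{l+1}-p_{l+2})/2Y$, and the critical value is the last term of $E$.
\end{proof}

The $P_{jl}$ are computed by the following rule. Let $d$ vanish on $U_3$ and let $x$ have color $c$. Then a summand $d\wedge x$ of $\omega_j$ contributes nothing to $P_{jc}$, and contributes
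\begin{equation}\label{eq_rule}
\sgn(c,l,m)\,\bar x\,d(\ph a_m)
\end{equation}
to $P_{jl}$ when $\{c,l,m\}=\{1,2,3\}$.

For example, take $\omega_j=d\wedge x_j$ with $x_j$ of color $j$ and $\bar x_j\neq0$. Then
\[
E=-\sum_l\bar x_{l+1}\bar x_{l+2}\,d(\ph a_l)^2/\bar y_l.
\]
So the Hessian, as a form in the twelve variables $G_{jl}$ and $d(\ph a_l)$, is isometric to
\begin{equation}\label{eq_simple}
4\HH\perp\langle-\bar y_1\bar y_2\bar y_3,\ -\bar y_1\bar x_2\bar x_3,\ -\bar x_1\bar y_2\bar x_3,\ -\bar x_1\bar x_2\bar y_3\rangle.
\end{equation}

\subsection{Sixfolds over non-closed fields}

\begin{theorem}\label{thm_sixfold}
Let $k$ be a field with elements $c_1,c_2,c_3$ such that $\langle1,c_1,c_2,c_3,c_1c_2c_3\rangle$ is anisotropic, for instance $k=\CC(c_1,c_2,c_3)$. There is a smooth Peskine sixfold over $k((t))$ with two rational points which are not $R$-equivalent. There is also a smooth Peskine sixfold over $\RR$ with disconnected real locus. Neither is retract rational.
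\end{theorem}

\begin{proof}
Let $V$ have coordinates $\eps_1,\eps_2,\eps_3,d,g_1,g_2,g_3$. Let $\Sigma$ be the point $U_3=\{d=g_j=0\}$, with the basis dual to $\eps$, and let $K=k$. Let $\sigma$ be the block with $\omega_j=d\wedge\eps_j$ and $y_j=c_j\eps_j$. By \eqref{eq_simple} the pair $(\sigma,\Sigma)$ is anisotropic and $\eps$ is admissible. The trivector $\sigma^+$ has ten variables and lies in $\mathcal D^{3,3,10}$.

Lemma \ref{lem_lift} gives a regular point of $X_1^{\sigma_t^+}$ which specializes into $\bP(U_3)$. Let $v$ be the basis vector dual to $d$. The two-form $\sigma_t^+(v,\cdot,\cdot)=\sum\eps_j\wedge g_j$ has kernel spanned by $v$ and the summand $k^3$ of $V^+$, and \eqref{eq_regular} holds. So $[v]$ is a second regular point, and it is not in $\bP(U_3)$.

By the implicit function theorem both points persist under a small $t$-adic perturbation of $\sigma_t^+$. We can choose the perturbation so that the Peskine variety is a smooth sixfold. The two points are not $R$-equivalent, by (R2) and Corollary \ref{cor_trap}.

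Now take $k=\RR$ and $c_j=1$. By Proposition \ref{prop_arcs} and the curve selection lemma, $\bP(U_3)(\RR)$ is open and closed in $X_1^{\sigma^+}(\RR)$. Choose disjoint open neighborhoods in $\bP^9(\RR)$ of this set and of the rest of $X_1^{\sigma^+}(\RR)$. By compactness they cover the real locus for all nearby trivectors. For small $t\neq0$ each contains one of our two regular points. A general real trivector close to $\sigma_t^+$ therefore gives a smooth sixfold with disconnected real locus. The last assertion follows from (R1).
\end{proof}

\section{Irrationality of very general Peskine varieties}
\label{sec_large}

We now construct a pair satisfying the hypotheses of Theorem \ref{thm_criterion}. We first build a trivector which is singular along a torus. We then add variables, so that more functions on the torus become values of linear forms. Finally we cut the torus down to a non-uniruled hypersurface.

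\subsection{The variety $\Sigma$}

Fix an odd integer $p\geq17$. Let $J:=\ZZ/3\times\ZZ/p$ and $s:=|J|=3p$. Let $\TT$ be the complex torus with coordinates $z_v$, $v\in J$, and let $\Sigma\subset\TT$ be the zero locus of
\[
F:=1+\sum_vz_v+\prod_vz_v^{-1}.
\]

\begin{lemma}\label{lem_sigma}
The variety $\Sigma$ is smooth, integral and not uniruled. A diagonal form whose coefficients are distinct squarefree monomials of degree at most $3$ in the $z_v$ is anisotropic over $K_0:=\CC(\Sigma)$.
\end{lemma}

\begin{proof}
At a critical point of $F$ all the $z_v$ equal one root of unity $\zeta$, and there $F=1+(s+1)\zeta\neq0$. So $\Sigma$ is smooth. The Newton polytope of $F$ is a simplex with the origin in its interior, and the exponents of $F$ on each proper face are affinely independent. Hence $F$ is non-degenerate with respect to its Newton polytope. By \cite{Kho}, the geometric genus of a smooth projective model of such a hypersurface is the number of interior lattice points. It is therefore positive, which excludes uniruledness once we know that $\Sigma$ is integral.

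Number the variables $z_1,\dots,z_s$. The equation is
\[
z_1^2+(1+z_2+\dots+z_s)z_1+(z_2\cdots z_s)^{-1}=0.
\]
Give $\CC(z_2,\dots,z_s)$ the lexicographic valuation $\nu$ with value group $\ZZ^{s-1}$ for which the $\nu(z_i)$ are the standard basis vectors. Any root $z_1$ satisfies $2\nu(z_1)=-\sum_{i\geq2}\nu(z_i)$, which is not in $2\ZZ^{s-1}$. So the equation is irreducible, and $\nu$ extends to $K_0$ with value group $\Gamma=\ZZ^{s-1}+\ZZ\nu(z_1)$. The only non-trivial relation among the $\nu(z_i)$ in $\Gamma/2\Gamma$ is $\sum_{i\geq2}\nu(z_i)=0$, and it has more than six terms. Thus distinct squarefree monomials of degree at most $3$ have distinct valuations modulo $2\Gamma$. At any vector, the non-zero terms of the diagonal form then have distinct valuations, and they cannot cancel.
\end{proof}

Let $\lambda$ be a new variable. We will apply Theorem \ref{thm_criterion} with
\[
k:=\CC\pui\lambda,\qquad K:=K_0\pui\lambda.
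\]
The fields $k$ and $K_0$ are linearly disjoint over $\CC$ in $K$, so $K$ is an extension of $k(\Sigma)$. An anisotropic form over $K_0$ stays anisotropic over $K$, as one sees on leading coefficients. All our Hessians are taken at the generic point of $\Sigma$ and are defined over $L:=K_0((\lambda))$. Since $-1$ is a square, signs of diagonal coefficients play no role.

We will need many distinct monomials. For $v=(i,h)\in J$ and $1\leq r\leq8$, let $M(v,r)$ be the list
\begin{gather*}
z_{i,h+r}\,z_{i+1,h+2r}\,z_{i+2,h+2r},\qquad z_{i,h+r}\,z_{i+1,h}\,z_{i+2,h},\\
z_{i+1,h+2r}\,z_{i+2,h},\qquad z_{i+1,h}\,z_{i+2,h+2r},
\end{gather*}
and let $M(v,0)$ be the list
\[
z_{i+1,h}\,z_{i+2,h},\qquad z_{i,h+1}\,z_{i+1,h}\,z_{i+2,h+2},\qquad z_{i,h+2}\,z_{i+1,h+4}\,z_{i+2,h}.
\]

\begin{lemma}\label{lem_distinct}
The monomials in the lists $M(v,r)$, for $v\in J$ and $0\leq r\leq8$, are pairwise distinct.
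\end{lemma}

\begin{proof}
We recover $v$, $r$ and the position in the list from the monomial. The integers $-8,\dots,8$ are distinct modulo $p$, and so are their doubles.

In degree $2$, the missing first index is $i$. The difference of the second indices is $0$ or $\pm2r$, and it determines $r$ and the position. Then $h$ is determined.

In degree $3$ with $r\geq1$, exactly two of the second indices agree. The remaining one belongs to the first index $i$ and differs from them by $\pm r$. This again determines everything.

In degree $3$ with $r=0$, the second indices are distinct and form the set $\{h,h+1,h+2\}$ or $\{h,h+2,h+4\}$. This set determines the position and $h$, and its middle term belongs to the first index $i$.
\end{proof}

\subsection{A trivector singular along the torus}

Let $V$ be the space of dimension $3+12s$ with coordinates
\[
\eps_j,\qquad e^v_j,\qquad g^{v,m}_j\qquad(v\in J,\quad j,m\in\ZZ/3).
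\]
Put $\zeta_{j,h}:=e_j^{(j,h)}$. For $v=(i,h)$, $1\leq r\leq8$ and $j\neq i$, put
\[
x^v_i:=\eps_i,\qquad x^v_j:=\zeta_{j,h},\qquad y^{v,r}_i:=\zeta_{i,h+r},\qquad y^{v,r}_j:=\zeta_{j,h+2r}.
\]
For $z\in\TT$, let $U_3(z)$ be the common kernel of the forms $g^{v,m}_j$ and
\[
d^v_j:=e^v_j-z_vx^v_j.
\]
These equations first give $\zeta_{j,h}=z_{j,h}\eps_j$, and then determine the other $e^v_j$. So these forms and the $\eps_j$ make up a basis of $V^\vee$, and $z\mapsto U_3(z)$ embeds $\TT$ in $\Gr(3,V)$. We use the basis $a_1,a_2,a_3$ of $U_3(z)$ dual to $\eps$. The forms $\eps_j$, $e^v_j$, $x_j^v$, $y_j^{v,r}$ have color $j$, and $\bar\zeta_{j,h}=z_{j,h}$. For $x=x^v$ and $y=y^{v,r}$, the four monomials in \eqref{eq_simple} are those of $M(v,r)$.

For $v=(i,h)$ and $r=1,2,3$, put $m:=i+r\in\ZZ/3$. Let $\beta^{v,m}$ be the block with $g_j=g_j^{v,m}$ and
\[
\omega_j=e^v_m\wedge x^v_j+e^v_j\wedge x^v_m,\qquad y_j=y_j^{v,r}\qquad\text{for }j\neq m,
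\]
\[
\omega_m=e^v_m\wedge x^v_m,\qquad
y_m=\begin{cases}\lambda^{-2}x^v_m&\text{if }r=1,2,\\ \lambda^{-4}y^{v,3}_m&\text{if }r=3.\end{cases}
\]
The $\omega_j$ do not change when each $e^v$ is replaced by $d^v$, so they vanish on $U_3(z)$. Hence all points of $\TT$ are singular for $\sigma:=\sum_{v,m}\beta^{v,m}$. We write $T_\TT$ for the tangent space of $\TT$ at the generic point of $\Sigma$.

\begin{proposition}\label{prop_torus}
Every non-zero element of $T_\TT$ is injective. Modulo $T_\TT$, the Hessian of $\sigma$ is isometric over $L$ to $12s\,\HH\perp q_0$, where $q_0$ is diagonal and its coefficients are distinct monomials from the lists $M(v,r)$ with $0\leq r\leq3$.
\end{proposition}

\begin{proof}
The functions $g^{v,m}_j(\ph a_l)$ and $d^v_j(\ph a_l)$ are coordinates on $\Hom(U_3,B)$. Differentiating the equations of $U_3(z)$, we see that the tangent vector $\ph=\sum c_v\partial/\partial z_v$ is given by $g^{v,m}_j(\ph a_l)=0$ and
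\begin{equation}\label{eq_tangent}
\big(d^v_j(\ph a_l)\big)_{j,l}=c_v\operatorname{diag}(\bar x^v_1,\bar x^v_2,\bar x^v_3).
\end{equation}
So $\ph$ is injective as soon as one $c_v$ is non-zero.

The Hessian of $\sum_m\beta^{v,m}$ involves only the $36$ coordinates with index $v$. We therefore fix $v=(i,h)$ and drop it from the notation. Replacing $a_l$ by $a_l/\bar x_l$ divides the Hessian by $X:=\bar x_1\bar x_2\bar x_3$. In the new basis the $x_j$ have value $1$, and the form $y_j$ of the block $\beta^m$ has value $\eta^m_j:=\bar y_j/\bar x_j$. Put $D_{jl}:=d_j(\ph a_l)$ in this basis. For $m=1$ the rule \eqref{eq_rule} gives
\[
(P_{jl})=\begin{pmatrix}0&D_{13}&-D_{12}\\-D_{13}&D_{23}&D_{11}-D_{22}\\D_{12}&D_{33}-D_{11}&-D_{32}\end{pmatrix},
\]
and the other blocks follow by cyclic permutation. So, with $\{m,j,l\}=\{1,2,3\}$, the form $E$ of Lemma \ref{lem_block} for $\beta^m$ is
\[
E^m=-\frac{D_{mj}^2}{\eta^m_j}-\frac{D_{ml}^2}{\eta^m_l}+\frac1{\eta^m_m}\left(\frac{(\eta^m_jD_{jl}+\eta^m_lD_{lj})^2}{4\eta^m_j\eta^m_l}-(D_{mm}-D_{jj})(D_{mm}-D_{ll})\right).
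\]
By \eqref{eq_tangent}, working modulo $T_\TT$ means taking $D$ modulo scalar matrices. As coordinates we use the six off-diagonal entries and
\[
A:=\lambda(D_{i+1,i+1}-D_{i+2,i+2}),\qquad C:=\lambda^2(D_{ii}-D_{i+1,i+1}).
\]
We have $1/\eta^m_m=\lambda^2$ for $m\neq i$, and $1/\eta_i^i=\lambda^4/z_{i,h+3}$. The terms of $E^{i+1}$ and $E^{i+2}$ which involve the diagonal of $D$ add up to $-A^2$. The corresponding term of $E^i$ is $-(C^2+\lambda AC)/z_{i,h+3}$. Thus $\sum_mE^m$ has coefficients in $K_0[[\lambda]]$, and its reduction modulo $\lambda$ is
\[
-\sum_{m\neq j}\frac{D_{mj}^2}{\eta^m_j}-A^2-\frac{C^2}{z_{i,h+3}}.
\]
This form is non-degenerate, so by Hensel's lemma $\sum_mE^m$ is isometric to it.

We multiply back by $X$ and add the three forms in the $G_{jl}$ from Lemma \ref{lem_block}. The result is $12\HH$ plus a diagonal form of rank $11$. Up to squares, its coefficients are the six $X\eta^m_j$ with $m\neq j$, the two elements $X$ and $Xz_{i,h+3}$, and the three products $\bar y_1\bar y_2\bar y_3$. These are the three members of $M(v,0)$, two members of each of $M(v,1)$ and $M(v,2)$, and the four members of $M(v,3)$. Lemma \ref{lem_distinct} concludes the proof.
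\end{proof}

\subsection{Adding four variables}

\begin{lemma}\label{lem_perturb}
Let $H_0,H_1$ be quadratic forms on the same $L$-vector space. Let $W$ be the radical of $H_0$, and let $W'$ be a complement of $W$. If $H_1|_W$ is non-degenerate, then $H_0+\lambda^{2N}H_1\cong H_0|_{W'}\perp H_1|_W$ for $N\gg0$.
\end{lemma}

\begin{proof}
Rescale a basis of $W$ by $\lambda^{-N}$. The Gram matrix then tends $\lambda$-adically to that of the non-degenerate form $H_0|_{W'}\perp H_1|_W$. Isometry classes of non-degenerate forms over $L$ are open.
\end{proof}

In the next statement, $(V,\sigma,\TT)$ is the triple of Proposition \ref{prop_torus}, or one obtained from it by earlier applications of the statement itself.

\begin{proposition}\label{prop_multiply}
Let $w\in V^\vee$ have color $c$ along $\TT$. Let $v\in J$, $4\leq r\leq8$ and $\psi\in\{z_v,z_v^{-1}\}$. There are a lift of $\TT$ to $\Gr(3,V\oplus k^4)$ and a trivector $\sigma'$ on $V\oplus k^4$, singular along this lift, such that:
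\begin{enumerate}
\item one of the new coordinates has color $c$ and value $\psi\bar w$;
\item every non-zero element of $T_\TT$ is injective;
\item modulo $T_\TT$, the Hessian of $\sigma'$ is isometric over $L$ to the orthogonal sum of that of $\sigma$, of $4\HH$, and of the diagonal form with coefficients $M(v,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $(x_j,x_j')=(x^v_j,e^v_j)$ if $\psi=z_v$, and $(x_j,x_j')=(e^v_j,x^v_j)$ otherwise. In both cases $x'_j=\psi x_j$ on $U_3(z)$. Call the new coordinates $e,g_1,g_2,g_3$, and lift $U_3(z)$ by the equations $g_j=0$ and $e=\psi w$. This gives (1). Assertion (2) holds because the new tangent vectors project to the old ones.

The two-forms $\omega_j:=e\wedge x_j-w\wedge x'_j$ vanish on the lifted subspaces. Let $\beta$ be the block with these $\omega_j$ and with $y_j=y_j^{v,r}$, and put $\sigma':=\sigma+\lambda^{2N}\beta$. Both $\sigma$ and $\beta$ are singular along the lift, so both Hessians descend modulo $T_\TT$. On this quotient the radical of the Hessian of $\sigma$ is $\Hom(U_3,L^4)$. On this radical only the new coordinates vary, so the Hessian of $\beta$ restricts to the form \eqref{eq_simple}. Its coefficients are those of $M(v,r)$, up to signs and factors $z_v^2$. Lemma \ref{lem_perturb} gives (3) for $N\gg0$.
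\end{proof}

\subsection{Irrationality of $X_1^\sigma$ and $X_2^\sigma$}

\begin{theorem}\label{thm_main}
Let $n\equiv3\pmod4$ and $n\geq1431$. Then the very general complex Peskine variety in $n+3$ variables and the very general complex congruence in $n$ variables are not retract rational.
\end{theorem}

\begin{proof}
Let $p$ be the largest odd integer with $84p+3\leq n$. Then $p\geq17$, and $n=84p+3+4\ell$ with $0\leq\ell\leq41<s$.

Start from Proposition \ref{prop_torus} and apply Proposition \ref{prop_multiply} repeatedly, as follows.
\begin{itemize}
\item For each $v$, multiply $\eps_1$ by $z_v$ using $r=4$, and $\eps_2$ by $z_v$ using $r=5$.
\item Multiply $\eps_1$ by all the $z_v^{-1}$, one after the other, using $r=6$. Do the same for $\eps_2$ using $r=7$.
\item For $\ell$ distinct elements $v$, multiply $\eps_1$ by $z_v$ using $r=8$. This only adjusts the dimension.
\end{itemize}
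No pair $(v,r)$ is used twice. We obtain a trivector $\sigma'$, singular along $\TT$, on a space $V$ of dimension $3+12s+16s+4\ell=n$. Modulo $T_\TT$ its Hessian is $(n-3)\HH\perp q'$, where $q'$ is diagonal. By Lemma \ref{lem_distinct} the coefficients of $q'$ are distinct squarefree monomials of degree $2$ or $3$.

Each monomial of $F$ is now the value of a form of color $1$, and also of a form of color $2$. Summing them gives forms $F_1,F_2\in V^\vee$ of colors $1,2$, both with value $F$. Put
\[
\sigma:=\sigma'+\lambda^{2N}F_1\wedge F_2\wedge\zeta_{3,0}.
\]
For $z\in\Sigma$ both $F_1$ and $F_2$ vanish on $U_3(z)$, so $U_3(z)$ is singular for both summands. Let $T\subset T_\TT$ be the tangent space of $\Sigma$. Modulo $T$, the radical of the Hessian of $\sigma'$ is the line $T_\TT/T$. For $\ph\in T_\TT$ we have $F_j(\ph a_j)=dF(\ph)$, and $F_j(\ph a_l)=0$ for $l\neq j$. So the Hessian of $F_1\wedge F_2\wedge\zeta_{3,0}$ restricts to $z_{3,0}\,dF(\ph)^2$, which is non-degenerate on this line.

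By Lemma \ref{lem_perturb}, for $N\gg0$ the Hessian of $\sigma$ modulo $T$ is
\[
(n-3)\HH\perp q,\qquad q:=q'\perp\langle z_{3,0}\rangle.
\]
By Lemma \ref{lem_sigma} the form $q\perp\langle-1\rangle$ is anisotropic over $K_0$, hence over $K$. Condition (i) of Definition \ref{def_aniso} holds because $T\subset T_\TT$. Therefore $(\sigma,\Sigma)$ is anisotropic over $K$, and $\eps$, for which $\delta=1$, is admissible. The trivector $\tau=\eps_1\wedge\eps_2\wedge\zeta_{3,0}$ takes on $(a_1,a_2,a_3)$ the value $z_{3,0}$, which is a value of $q$. Since $\Sigma$ is not uniruled, both parts of Theorem \ref{thm_criterion} apply.
\end{proof}

\section{Open questions}
\label{sec_open}

The bound in Theorem \ref{thm_main} comes from choices made to keep Lemma \ref{lem_distinct} short, and we have not optimized it. It is natural to ask whether the very general Peskine variety is stably irrational for every $n\equiv2\pmod4$ with $n\geq10$. The case $n=10$ should be the hardest. In view of the analogy drawn in \cite{BF}, it resembles the stable rationality problem for cubic fourfolds, which is open although their very general irrationality is known \cite{KKPY}.

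The congruence condition, on the other hand, is built into the method. Suppose that condition (i) of Definition \ref{def_aniso} holds over $\overline K$, as it does in our examples. By Springer's theorem the pair remains anisotropic over every extension of $K$ of odd degree. By Lemma \ref{lem_reduced}, the plane curve in $\bP(U_3)$ defined by the Pfaffian of $\sigma(a,\cdot,\cdot)$ on $B$ then has no point of odd degree. This curve has degree $b/2$, so $4$ divides $b$. We do not know whether the very general Peskine variety is stably irrational for some $n$ divisible by $4$, a class which contains the rational fourfold $\bP^2\times\bP^2$.

\end{document}
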